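\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\nopagebreak\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\begin{titlepage}
\vspace*{1.9cm}
\begin{center}
{\LARGE\bf First-order phase transitions of $U(1)$ gauge theory over discrete space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
We study Connes' $U(1)$ Yang--Mills action on $\{$space-time$\}\times\{n$-point space$\}$, with space-time a fine lattice of any dimension $d\ge2$. The diagonal of the finite Dirac operator $D$ supplies the cubic term of the Potts potential. For every $D$ with $D^2=\mu^2$ and nonzero off-diagonal entries, we determine the free energy and the latent heats in the limit of small lattice spacing. If $D$ has constant diagonal and eigenvalue multiplicities $k<n-k$, we prove that there are exactly $k$ first-order transitions whose latent heat survives in this limit. In particular, the permutation-invariant operator gives a first-order transition for every $n\ge3$ and $d\ge2$. Its limiting temperature and latent heat are found in closed form.
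\end{abstract}
\end{titlepage}

\head{1. Introduction}

In noncommutative geometry a gauge field may point along a discrete direction. On two points such a field is the Higgs field, and its Yang--Mills action is the Higgs potential \cite{Co,CL}. Using the calculus on finite sets of \cite{DM}, Hu \cite{Hu} computed the $U(1)$ action on $n$ points. The potential is $\tr(H^2-\mu^2)^2$, where $H$ is Hermitian with zero diagonal. That paper matches it with some terms of the continuous-spin Potts Hamiltonian \cite{ZW}, and proposes that the gauge theory underlies a class of phase transitions. The cubic Potts term is missing, however, and no transition is derived. Does the theory have phase transitions, and can their order and number be read from the geometry?

We answer this question on all sufficiently fine lattices, for every $n$ and every $d\ge2$. Theorem 1 treats all the Dirac operators admitted in \cite{Hu}. Theorem 2 counts the first-order transitions when the diagonal is constant.

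We know of no earlier proof of a first-order transition in this model. Transitions of finite spectral triples have been studied for random matrices of infinite size, without space-time (see \cite{DG,Bu} and the references there). For a field with the same order parameter and symmetry as ours, Kuklov, Radzihovsky and Svistunov \cite{KRS} predict a first-order transition in $d>2$ from Landau's cubic criterion. The general rigorous results for Potts-like lattice spins require many states \cite{KS}, a very nonlinear interaction \cite{ES}, high dimension \cite{BC} or long range \cite{BCC}. None of these is assumed here.

The closest work in method concerns weakly coupled scalar fields. Phase coexistence is proved in \cite{GJS,Ga,Im} for $P(\phi)_2$ and in \cite{CGW} for $\phi^4_3$. Bricmont and Fontaine \cite{BF} locate the critical point of the weakly coupled double-well lattice field in $d\ge3$. We take the scheme of block averages and Peierls contours from these field-theoretic works, and the idea of a forbidden gap from \cite{KS,BC,BK}. Our free energy formula is of Lebowitz--Penrose type \cite{LP}.

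Section 2 recalls the action over the $n$-point space $M$, and Section 3 finds its minima. Section 4 states the main theorem over $V\times M$ and computes the free energy. Section 5 establishes the latent heat. The last section counts the transitions and returns to the Potts model.

\head{2. Spectral triple and action functional on $n$-point space}

Let $p_1,\dots,p_n$ be the minimal projections in the algebra of functions on $M$. A $U(1)$ connection is a form $\alpha=\sum_{i\ne j}(a_{ij}-1)p_i\,dp_j$ with $a_{ji}=\bar a_{ij}$. With $a_{ii}=1$, its curvature is \cite{DM,Hu}
\[
\theta=\sum_{i\ne j,\ j\ne k}(a_{ij}a_{jk}-a_{ik})\,p_i\,dp_j\,p_j\,dp_k .
\]
Functions act diagonally on $\mathbb C^n$, and $\pi(df)=i[D,f]$. As in \cite{Hu}, the Hermitian matrix $D$ satisfies
\begin{equation}
D^2=\mu^2I,\quad \mu>0,\qquad D_{ij}\ne0\quad(i\ne j). \label{adm}
\end{equation}
Then $\pi$ is injective on one-forms, so no quotient is needed in degree two.

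Put $X_{ij}=a_{ij}D_{ij}$. The coefficient $a_{ij}a_{jk}-a_{ik}$ vanishes for $j=i$ and for $j=k$. We may therefore sum over all $j$:
\[
\pi(\theta)_{ik}=-\sum_j(a_{ij}a_{jk}-a_{ik})D_{ij}D_{jk}=(\mu^2I-X^2)_{ik}.
\]
This is the usual Connes--Lott identity. Let $\Delta$ be the diagonal part of $D$, and let $H=X-\Delta$. The action over $M$ is
\begin{equation}
\tr\pi(\theta)^2=\tr\big((H+\Delta)^2-\mu^2\big)^2. \label{act}
\end{equation}
Here $H$ ranges over the space $E$ of Hermitian matrices with zero diagonal. It has real dimension $N=n(n-1)$ and norm $|H|^2=\tr H^2$.

The formula of \cite{Hu} is the case $\Delta=0$. Deleting $\Delta$ does not change the commutators $[D,f]$, but in general it destroys (\ref{adm}). For odd $n$ there is no solution of (\ref{adm}) with $\Delta=0$, since $\tr D$ is an odd multiple of $\mu$. We keep $\Delta$, and write
\[
\phi=H/\mu,\qquad \delta=\Delta/\mu=\operatorname{diag}(\delta_1,\dots,\delta_n),\qquad
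U_m(\phi)=\tr\big((\phi+\delta)^2-m\big)^2 .
\]
The action (\ref{act}) is $\mu^4W(\phi)$, where $W=U_1$.

For a function $P$ on $E$, put $P^{(s)}(\phi)=\EE P(\phi+\xi)$, where $\xi$ is a centred Gaussian vector with variance $s$ in each orthonormal coordinate. Wick's rule gives, for $X=\phi+\delta$,
\[
\EE\xi^2=(n-1)sI,\qquad \EE\tr X\xi X\xi=s\sum_{i\ne j}\delta_i\delta_j,\qquad \EE\tr\xi^4=2(n-1)Ns^2 .
\]
Expanding $W(\phi+\xi)$, we find that smoothing only shifts the mass:
\begin{equation}
W^{(s)}=U_m+b(s),\qquad m=1-2(n-1)s, \label{smooth}
\end{equation}
where $b(s)=2s\big(N+\sum_{i\ne j}\delta_i\delta_j\big)-2(n-1)Ns^2$.

\head{3. Minima of the action functional over $M$}

Let $K(m)\subset E$ be the compact set of minimizers of $U_m$, and let
\[
Q(m)=\{|\phi|^2:\phi\in K(m)\}.
\]
We use the Schur--Horn theorem \cite{Ho}. Order $x_i$ and $\delta_i$ decreasingly. A Hermitian matrix with eigenvalues $x_i$ and diagonal $\delta_i$ exists if and only if $\sum_{i\le j}x_i\ge\sum_{i\le j}\delta_i$ for all $j$, with equality for $j=n$.

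\st{Lemma 1.} {\it Each set $Q(m)$ is finite, and $\max Q(m)\le\min Q(m')$ for $m<m'$.}

\st{Proof.} Up to a constant, $U_m=U_0-2m|\phi|^2$. Adding the minimality inequalities at $m$ and $m'$ gives the second claim.

Let $y\in\mathbb R^r$ be a local minimum of $\sum(y_i^2-m)^2$ at fixed $\sum y_i$. The $y_i$ are roots of one cubic $h(y)=y^3-my-\text{const}$. Suppose that three distinct roots $z_1<z_2<z_3$ occur, with multiplicities $r_1,r_2,r_3$. Since $h'(z_2)<0$, stability forces $r_2=1$. Vary each coordinate equal to $z_j$ at the rate $1/(r_jh'(z_j))$. This preserves the sum, because $\sum_j1/h'(z_j)=0$. The second variation is $4\sum_j1/(r_jh'(z_j))$, which is negative unless $r_1=r_3=1$. Hence
\begin{equation}
\text{the $y_i$ take at most two values, or } r=3,\ \textstyle\sum y_i=0,\ \sum y_i^2=2m. \label{two}
\end{equation}
In the first case, for given multiplicities, $y$ is a critical point of a quartic in one variable. So $\sum y_i^2$ has finitely many possible values for given $r$, $m$ and $\sum y_i$.

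Now let $x$ be the ordered spectrum of $\phi+\delta$, with $\phi\in K(m)$. Cut $x$ into pieces at the indices where the Schur--Horn inequality is an equality. A small change of one piece that preserves its sum is allowed, since reordering only increases partial sums. Each piece is thus a local minimum of the above kind. There are finitely many ways to cut, and each determines the sums of the pieces. Finally, $|\phi|^2=\sum x_i^2-\sum\delta_i^2$. \done

Suppose next that $D$ has constant diagonal. Let $k$ be the smaller multiplicity of its eigenvalues $\pm\mu$. Changing the signs of $D$ and $\phi$ if necessary, we have $\delta=-aI$ with $a=1-2k/n$. In terms of the eigenvalues $\lambda_i$ of $\phi$,
\begin{equation}
U_m=\sum\lambda_i^4-4a\sum\lambda_i^3+(6a^2-2m)\sum\lambda_i^2+n(a^2-m)^2 . \label{potts}
\end{equation}
By the Schur--Horn theorem the only constraint is $\sum\lambda_i=0$.

\st{Lemma 2.} {\it Let the diagonal be constant and $k<n/2$. There are numbers $0<m_1<\dots<m_k<1$ at which $Q(m)$ has two elements. At every other $m\le1$ it has one. Moreover $K(m)=\{0\}$ for $m<m_1$, and $Q(m_1)=\{0,t_1^2\}$, where
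\begin{equation}
m_1=a^2\,\frac{n^2-n+1}{n^2-3n+3},\qquad t_1^2=\frac{4a^2n(n-1)(n-2)^2}{(n^2-3n+3)^2}. \label{first}
\end{equation}}

\st{Proof.} The eigenvalues $\lambda_i-a$ have nonzero sum. By (\ref{two}), a minimizer has at most two distinct eigenvalues. Say that it has type $j$ if $j$ of the $\lambda_i$ are positive, so that type $0$ means $\phi=0$. For $j\ge1$ and $t=|\phi|$,
\[
\sum\lambda_i^3=\gamma_jt^3,\qquad \sum\lambda_i^4=\Big(\gamma_j^2+\frac1n\Big)t^4,\qquad \gamma_j=\frac{n-2j}{\sqrt{nj(n-j)}} .
\]
The $\gamma_j$ decrease strictly with $j$, and
\begin{equation}
U_m(\phi)-U_m(0)=t^2\Big[(\gamma_jt-2a)^2+\frac{t^2}{n}-2(m-a^2)\Big]. \label{ray}
\end{equation}
The minimum of the bracket over $j$ and $t\ge0$ is $4a^2/(1+n\gamma_1^2)-2(m-a^2)$. It is attained only at $j=1$, $t=2an\gamma_1/(1+n\gamma_1^2)$. This gives (\ref{first}), and shows that type $0$ occurs exactly for $m\le m_1$.

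Let $(t,j)$ and $(t',j')$ be nonzero minimizers at $m<m'$. Lemma 1 gives $t\le t'$. Equality is impossible, since $(t,j)$ would then minimize at both values, while the $t$-derivative of (\ref{ray}) vanishes there for only one $m$. By (\ref{ray}), $\gamma_j$ is a nearest one of the $\gamma$'s to $2a/t$, and likewise $\gamma_{j'}$ to $2a/t'$. Therefore $j\le j'$.

The sets $I_j$ of those $m$ at which type $j$ occurs are thus intervals, arranged in increasing order. They are closed, because nonzero minimizers have $t\ge t_1$. Let $0\le j\le k$ and $m=(n-2k)^2/(n-2j)^2$. At this $m$ the minimum of $U_m$ is zero. It is attained precisely when $j$ of the numbers $\lambda_i-a$ equal $\sqrt m$ and the rest equal $-\sqrt m$. So this point lies in $I_j$ alone, and it equals $1$ for $j=k$. It follows that the only points $m\le1$ with several types are the common endpoints $m_j$ of $I_{j-1}$ and $I_j$, $1\le j\le k$.

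For each type, (\ref{ray}) has at most one local minimum with $t>0$. It remains to show that the two values of $t$ differ at $m_j$, $j\ge2$. If they agreed, then $\gamma_{j-1}t-2a=-(\gamma_jt-2a)\ne0$ and $\gamma_{j-1}+\gamma_j=4a/t$. The two $t$-derivatives of (\ref{ray}) would differ by $2t^2(\gamma_jt-2a)(\gamma_{j-1}+\gamma_j)\ne0$. But both must vanish. \done

\head{4. Free energy over $V\times M$}

As in \cite{Hu}, all $n$ copies of the space-time $V$ carry the same Maxwell field, which then decouples. The rest of the Lagrangian is $\tr(d_sH)^2$ plus (\ref{act}). We take $V$ to be a periodic lattice with spacing $\ell$ and $L^d$ sites, $d\ge2$, and keep all $N$ components of $H$:
\[
S=\ell^d\sum_x\Big[\ell^{-2}\sum_{\sigma=1}^d|H_{x+e_\sigma}-H_x|^2+\tr\big((H_x+\Delta)^2-\mu^2\big)^2\Big].
\]
At temperature $T$ the Gibbs measure is proportional to $e^{-S/T}\prod dH_x$. We write $\PP$ and $\langle\cdot\rangle$ for its probabilities and expectations. In dimensionless form,
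\[
\frac ST=\frac{\mathcal S}{\tau},\qquad \mathcal S=\mathcal E(\phi)+\eps\sum_xW(\phi_x),\qquad \eps=\mu^2\ell^2,\qquad \tau=\frac{T}{\mu^2\ell^{d-2}},
\]
where $\mathcal E(\phi)=\sum_{x,\sigma}|\phi_{x+e_\sigma}-\phi_x|^2$.

The free energy $f$ per unit volume has a limit as $L\to\infty$. Indeed, with free boundary conditions the partition function is submultiplicative, and its limiting logarithm per site is convex, hence continuous, in $\eps$. The additional periodic bonds contribute between $0$ and $\vartheta\sum_x W(\phi_x)+C_\vartheta L^{d-1}$, for any $\vartheta>0$, so they do not change the limit. The energy density $e=\partial(f/T)/\partial(1/T)$ is a nondecreasing function of $T$. A {\it first-order transition} is a jump of $e$, and the size of the jump is the {\it latent heat}.

Put
\[
\omega(p)=2\sum_\sigma(1-\cos p_\sigma),\qquad G(\kappa)=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\,\frac1{\omega(p)+\kappa}.
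\]
As $\kappa\to0$, $G(\kappa)\to G(0)<\infty$ if $d\ge3$, and $G(\kappa)=\frac1{4\pi}|\log\kappa|+O(1)$ if $d=2$. We measure temperature by
\begin{equation}
s=\frac{\tau G(\eps)}2=\frac{g_\ell T}{2\mu^2},\qquad g_\ell=\ell^{2-d}G(\mu^2\ell^2). \label{temp}
\end{equation}
Thus $m=1-2(n-1)s$ is the familiar one-loop thermal shift of $\mu^2$, in units of $\mu^2$. Let $f_0$ be the free energy of the massless Gaussian field at the same $T$ and $\ell$. We set $R=\lfloor\eps^{-1/2}|\log\eps|^{-1/4}\rfloor$ and let $L\to\infty$ through multiples of $2R$.

\st{Theorem 1.} {\it Let $n\ge2$, $d\ge2$, and let $D$ satisfy (\ref{adm}). Fix $s_*>0$, put $m_*=1-2(n-1)s_*$, and write $Q(m_*)=\{q_1<\dots<q_r\}$.

(a) At $s=s_*$, $\displaystyle\lim_{\ell\to0}(f-f_0)=\mu^4\big[\min U_{m_*}+b(s_*)\big]$.

(b) For each sufficiently small $\eta>0$ there is $h_0>0$ with the following property. If $0<h<h_0$ and $\ell$ is small enough, then $e$ has at most $r-1$ jumps larger than $\eta\mu^4$ in $|s-s_*|\le h$. Their sum differs by at most $\eta\mu^4$ from
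\[
2\mu^4(1-m_*)(q_r-q_1).
\]
In particular, if $r\ge2$, a first-order transition occurs for all small $\ell$.

(c) Let $d\ge3$, $s=s_*$ and $\bar\phi=L^{-d}\sum_x\phi_x$. The distance from $\bar\phi$ to $K(m_*)$ tends to zero in probability, as first $L\to\infty$ and then $\ell\to0$.}
\medskip

In the proofs, $o(1)$ refers to the limit $L\to\infty$ followed by $(\eps,s)\to(0,s_*)$. Put $\kappa=R^{-2}$. The asymptotics of $G$ give
\begin{equation}
\begin{gathered}
\eps R^2\to0,\qquad \tau R^{2-d}\to0,\qquad \eps R^d/\tau\to\infty,\\
\tfrac\tau2G(\kappa)\to s_*,\qquad \tau\,[G(\kappa/2)-G(\kappa)]\to0 .
\end{gathered}\label{scales}
\end{equation}
Divide the lattice into cubes of side $R$, called blocks. Let $\hat\phi_x$ be the average of $\phi$ over the block containing $x$.

Let $P$ be a polynomial on $E$ with $P\ge c|\phi|^2-C$, $c>0$, and let $Y$ be a bounded Lipschitz function. Define
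\[
Z[P,Y]=\int\exp\Big\{-\frac1\tau\mathcal E(\phi)-\frac\eps\tau\sum_x\big[P(\phi_x)+Y(\hat\phi_x)\big]\Big\}\prod_xd\phi_x .
\]
Write $\phi_x=\psi+\gamma_x$, with $\psi\in E$ and $\sum_x\gamma_x=0$. Then
\begin{equation}
Z[P,Y]=Z_0\int_Ed\psi\ \EE\exp\Big\{-\frac\eps\tau\sum_x\big[P(\psi+\gamma_x)+Y(\psi+\hat\gamma_x)\big]\Big\}. \label{split}
\end{equation}
Here $\gamma$ is Gaussian, with variance $\tau/(2\omega(p))$ in each mode $p\ne0$. The constant $Z_0=L^{dN/2}\prod_{p\ne0}(\pi\tau/\omega(p))^{N/2}$ defines $f_0$.

\st{Lemma 3.} {\it The quantity $F[P,Y]=-\tau\eps^{-1}L^{-d}\log(Z[P,Y]/Z_0)$ satisfies
\[
F[P,0]\le\min P^{(s_*)}+o(1),\qquad F[P,Y]\ge\min\big(P^{(s_*)}+Y\big)-o(1).
\]}

\st{Proof.} For the upper bound, use the Gaussian trial law with $\omega+\eps$ in place of $\omega$. Its variance at one site tends to $s$ as $L\to\infty$. Its relative entropy per site, with respect to the law of $\gamma$, tends to
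\[
\frac N2\int\frac{d^dp}{(2\pi)^d}\Big[\log\Big(1+\frac\eps\omega\Big)-\frac\eps{\omega+\eps}\Big]
=\frac N2\int_0^\eps[G(y)-G(\eps)]\,dy=o(\eps/\tau).
\]
Apply Jensen's inequality in (\ref{split}) with this trial law. Restricting $\psi$ to an arbitrarily small ball about a minimizer of $P^{(s_*)}$ gives the bound.

For the lower bound we use Gaussian concentration \cite{Le}. If a Gaussian vector has covariance at most $vI$ and $\Phi$ is $\Lambda$-Lipschitz, then
\begin{equation}
\EE e^{\Phi}\le\exp\big(\EE\Phi+\tfrac12\Lambda^2v\big). \label{conc}
\end{equation}
Fix a large $A$. The function $P_A=\min(P,A)$ is bounded and Lipschitz, and constants below may depend on $A$. By convexity,
\[
\sum_x(P-P_A)(\psi+\gamma_x)\ge L^d\,(c|\psi|^2-C-A)_+ .
\]
This term makes the $\psi$-integral in (\ref{split}) bounded as $L\to\infty$. It therefore suffices to estimate the expectation with $P_A$ in place of $P$, uniformly in $\psi$.

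Write $\gamma=\xi+\zeta$, with independent Gaussian fields whose variances in the modes $p\ne0$ are
\[
\frac{\tau}{2(\omega+\kappa)}\qquad\text{and}\qquad\frac{\tau\kappa}{2\omega(\omega+\kappa)} .
\]
First integrate over $\xi$. Its covariance is at most $\tau R^2/2$, and the exponent has Lipschitz constant at most $C\eps L^{d/2}/\tau$. The error term in (\ref{conc}) is thus at most $C\eps R^2\cdot\eps L^d/\tau$. By (\ref{scales}), the variance of $\xi$ at one site is $s_*+o(1)$, and $\EE|\hat\xi_x|^2\le C\tau R^{2-d}=o(1)$. Hence, uniformly in $\psi$ and $\zeta$,
\[
\EE_\xi\big[P_A(\psi+\gamma_x)+Y(\psi+\hat\gamma_x)\big]\ge\big(P_A^{(s_*)}+Y\big)(\psi+\zeta_x)-C|\zeta_x-\hat\zeta_x|-o(1).
\]
The first term on the right is at least $\inf(P_A^{(s_*)}+Y)$.

It remains to bound $\EE\exp\{C(\eps/\tau)\sum_x|\zeta_x-\hat\zeta_x|\}$. The Poincar\'e inequality on blocks reads $\sum_x|\phi_x-\hat\phi_x|^2\le CR^2\mathcal E(\phi)$. The covariance of $\zeta$ is at most that of $\gamma$, so the covariance of $\zeta-\hat\zeta$ is at most $C\tau R^2$. For $x,y$ in one block, $1-\cos(p\cdot(x-y))\le C\omega/(\omega+\kappa)$. Consequently
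\[
\EE|\zeta_x-\zeta_y|^2\le\frac{C\tau}{L^d}\sum_{p\ne0}\frac{\kappa}{(\omega+\kappa)^2}\le C\tau[G(\kappa/2)-G(\kappa)]+o(1)=o(1).
\]
A second use of (\ref{conc}) bounds the remaining expectation by $\exp\{o(1)\,\eps L^d/\tau\}$.

We have shown that $F[P,Y]\ge\inf(P_A^{(s_*)}+Y)-o(1)$. The function $P_A^{(s_*)}$ tends to $A$ at infinity. As $A\to\infty$, it increases to $P^{(s_*)}$ uniformly on compact sets. The infimum therefore tends to $\min(P^{(s_*)}+Y)$. \done

Taking $P=W$, $Y=0$ and using (\ref{smooth}) proves Theorem 1(a). Put $w=\min W^{(s_*)}$. Applying the lemma to $Z[P,Y]/Z[W,0]$, we also obtain
\begin{equation}
\Big\langle e^{-\frac\eps\tau\sum_x[(P-W)(\phi_x)+Y(\hat\phi_x)]}\Big\rangle
\le\exp\Big\{\frac{\eps L^d}\tau\big[w-\min(P^{(s_*)}+Y)+o(1)\big]\Big\}. \label{tilt}
\end{equation}

\head{5. Latent heat over $V\times M$}

A corner in the limiting free energy does not yet imply a transition at positive $\ell$, since the corner might be rounded. To exclude this, we show that the energy cannot take intermediate values.

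We need two consequences of reflection positivity. They hold for nearest-neighbour measures $e^{-\mathcal E/\tau}\prod_x\nu(d\phi_x)$ such as ours (see also \cite{Bi}).

{\it Gaussian domination} \cite{FSS}. If a linear functional $l$ satisfies $l(\phi)^2\le A\,\mathcal E(\phi)$ for all $\phi$, then $\langle e^{l}\rangle\le e^{\tau A/4}$. Hence, for $y>0$,
\begin{equation}
\PP(l\ge y)\le e^{-y^2/(\tau A)},\qquad\langle l^2\rangle\le\tau A/2 . \label{gd}
\end{equation}

{\it Chessboard estimate} \cite{FILS}. Let $L/R$ be even, let $B\subset E$ be a Borel set, and let $\Gamma$ be a set of blocks. Then
\begin{equation}
\PP(\hat\phi\in B\text{ on }\Gamma)\le\PP(\hat\phi\in B\text{ on all blocks})^{|\Gamma|R^d/L^d}. \label{chess}
\end{equation}

Split $K=K(m_*)$ into the compact sets $K_i=\{\phi\in K:|\phi|^2=q_i\}$. Choose any $\rho>0$ such that their mutual distances exceed $3\rho$. A block is {\it good} if its average is within $\rho$ of $K$, and {\it bad} otherwise. Choose a bounded Lipschitz function $\chi$ equal to $q_i$ on the closed $\rho$-neighbourhood of $K_i$.

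\st{Lemma 4.} {\it A given block is bad with probability $o(1)$, and}
\[
\max_x\ \PP\big(\chi(\hat\phi_x)\ne\chi(\hat\phi_0)\big)=o(1).
\]

\st{Proof.} There is $c>0$ such that $W^{(s_*)}\ge w+c$ outside the $\rho$-neighbourhood of $K$. Use (\ref{tilt}) with $P=W$ and $Y=-\min(c,W^{(s_*)}-w)$. Then $\min(W^{(s_*)}+Y)=w$, and $Y=-c$ on bad blocks. So, in the limit considered, all blocks are bad with probability at most $e^{-c\eps L^d/(2\tau)}$. By (\ref{chess}), any $j$ given blocks are bad with probability at most $z_1^j$, where
\[
z_1=e^{-c\eps R^d/(2\tau)}=o(1).
\]

Join adjacent blocks by edges. Call an edge {\it steep} if the two averages differ by more than $\rho$. The Cauchy--Schwarz inequality gives
\[
\sum_{\text{edges}}|\text{difference of averages}|^2\le R^{2-d}\,\mathcal E(\phi).
\]
If $j$ given edges are steep, then on each of them some coordinate of the difference, with some sign, exceeds $\rho/\sqrt N$. There are $(2N)^j$ choices of coordinates and signs. For each choice, apply (\ref{gd}) to the sum of the $j$ signed differences, with $A=jR^{2-d}$. The probability is at most $z_2^j$, where
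\[
z_2=2N\exp\{-\rho^2R^{d-2}/(N\tau)\}=o(1).
\]

Call an edge {\it open} if it joins two good blocks and is not steep, and {\it closed} otherwise. The value of $\chi$ is constant along open paths. If $j$ given edges are closed, then at least $j/2$ of them are steep, or at least $j/(4d)$ of their endpoints are bad. This has probability at most $z^j$, with $z=4z_1^{1/(4d)}+2z_2^{1/2}=o(1)$.

Take two blocks in one coordinate plane, which is a two-dimensional torus of side $L/R$. Suppose that no open path in the plane joins them. The boundary of the open cluster of the first then contains a dual circuit of closed edges, which either surrounds one of the two blocks or winds around the torus. There are at most $Cj^23^j$ such circuits of length $j$, since a winding circuit has $j\ge L/R$. The probability is at most $C\sum_{j\ge1}j^2(3z)^j=o(1)$. Any two blocks are linked through at most $d$ coordinate planes, which proves the lemma. \done

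We now relate the block averages to the energy. Subtract the equipartition value by putting
\[
u=\mu^{-4}\Big(e-\frac{NT}{2\ell^d}\Big),\qquad\text{and let}\qquad\Psi=W-\tfrac12\,\phi\cdot\nabla W .
\]
Differentiating $W^{(s)}$ in $s$ shows that
\[
\Psi^{(s)}=W^{(s)}-\tfrac12\,\phi\cdot\nabla W^{(s)}-s\,\partial_sW^{(s)} .
\]
The gradient vanishes on $K(m)$. By (\ref{smooth}), therefore,
\begin{equation}
\Psi^{(s)}(\phi)=c_0(s)-4(n-1)s\,|\phi|^2\qquad(\phi\in K(m)), \label{values}
\end{equation}
where $c_0(s)=\min W^{(s)}-sb'(s)-4(n-1)s(\sum\delta_i^2-nm)$ is continuous in $s$. At $s=s_*$, denote the values (\ref{values}) by $v_i=c_0(s_*)-4(n-1)s_*q_i$.

\st{Lemma 5.} {\it As $(\eps,s)\to(0,s_*)$, the distance from each one-sided limit $u(s\pm0)$ to $\{v_1,\dots,v_r\}$ tends to zero.}

\st{Proof.} The continuity points of $e$ are dense, so it suffices to consider these. At such a point the free energy is differentiable. By convexity and Chebyshev's exponential inequality, $L^{-d}\mathcal S$ then converges to $\eps u+N\tau/2$ in probability as $L\to\infty$. Convexity also gives $\langle\mathcal S\rangle=O(L^d)$.

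Let $\mathcal D=\sum_x\phi_x\cdot\nabla_{\phi_x}$, and put
\[
J=\mathcal D\mathcal S-N\tau L^d=2\mathcal S-2\eps\sum_x\Psi(\phi_x)-N\tau L^d .
\]
Integration by parts gives $\langle J^2\rangle=\tau\langle\mathcal D^2\mathcal S\rangle$. This is $O(L^d)$, because $|\mathcal D^2\mathcal S|\le C(\mathcal S+L^d)$. Thus, at fixed $\eps$ and $s$,
\begin{equation}
L^{-d}\sum_x\Psi(\phi_x)\to u\quad\text{in probability}. \label{vir}
\end{equation}

The function $Y_0=c_0(s_*)-4(n-1)s_*\chi$ agrees with $\Psi^{(s_*)}$ on $K$. The quartic part of $W+t\Psi$ is $(1-t)\tr\phi^4$, so this polynomial is admissible in Lemma 3 for $|t|<1$. As $t\to0$, the minimizers of $W^{(s_*)}+t(\Psi^{(s_*)}-Y_0)$ approach $K$. Its minimum is therefore $w+o(t)$.

Given $\vartheta>0$, fix $t_0\in(0,1)$ such that this minimum is at least $w-t_0\vartheta/3$ for $t=\pm t_0$. Apply (\ref{tilt}) with $P=W+t\Psi$ and $Y=-tY_0$. For $(\eps,s)$ close to $(0,s_*)$ and $L$ large, Chebyshev's inequality gives
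\begin{equation}
\PP\Big(\Big|L^{-d}\sum_x\big[\Psi(\phi_x)-Y_0(\hat\phi_x)\big]\Big|>\vartheta\Big)\le2e^{-t_0\vartheta\eps L^d/(3\tau)} . \label{link}
\end{equation}
By Lemma 4, $Y_0(\hat\phi_0)$ is one of the $v_i$ with probability $1-o(1)$, and
\[
\Big\langle\Big|L^{-d}\sum_xY_0(\hat\phi_x)-Y_0(\hat\phi_0)\Big|\Big\rangle=o(1).
\]
Together with (\ref{vir}) and (\ref{link}), this puts the number $u$ within $3\vartheta$ of one of the $v_i$. \done

\st{Proof of Theorem 1(b).} Let $\eta$ be smaller than a quarter of every gap between the $v_i$, and put $\vartheta=\eta/(2r)$. By Lemma 5, for small $h$ and $\eps$, both limits $u(s\pm0)$ are within $\vartheta$ of some $v_i$ throughout $|s-s_*|\le h$. Call this $v_i$ the label of the limit.

The function $u$ is a nondecreasing function minus a continuous one. It has one-sided limits everywhere, and its jumps are upward. So the label is constant on each side of every point, sufficiently near that point, and it can change only by increasing. It changes at most $r-1$ times. Each jump of $u$ is within $2\vartheta$ of the change of label at that point. The jumps larger than $\eta$ are thus exactly those at which the label changes.

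By Lemma 1, $Q(m)$ lies in $[q_r,\infty)$ at $s_*-h$ and in $[0,q_1]$ at $s_*+h$. Apply Lemma 5 with each of these two points in place of $s_*$, and use (\ref{values}). If $h$ is small, and then $\eps$ is small, the label is $v_r$ at $s_*-h$ and $v_1$ at $s_*+h$. The large jumps therefore add up, within $\eta$, to
\[
v_1-v_r=4(n-1)s_*(q_r-q_1)=2(1-m_*)(q_r-q_1).
\]
The jumps of $e$ are $\mu^4$ times those of $u$. \done

\st{Proof of Theorem 1(c).} Let $k_R(p)$ be the average of $e^{ip\cdot x}$ over a block. The second inequality in (\ref{gd}) gives
\[
\limsup_{L\to\infty}\big\langle|\hat\phi_0-\bar\phi|^2\big\rangle\le\frac{N\tau}2\int\frac{d^dp}{(2\pi)^d}\,\frac{|k_R(p)|^2}{\omega(p)} .
\]
For $d\ge3$ this tends to zero as $R\to\infty$, by dominated convergence. Now use Lemma 4, in which $\rho$ may be arbitrarily small. \done

\head{6. The Dirac operator and the number of phase transitions}

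Combining Theorem 1 with Lemma 2, we can count the transitions.

\st{Theorem 2.} {\it Let $d\ge2$. Let $D$ satisfy (\ref{adm}), with constant diagonal and eigenvalue multiplicities $k<n-k$. Let $I\subset(0,\infty)$ be a compact interval whose interior contains the numbers $(1-m_j)/(2(n-1))$, $1\le j\le k$. For each sufficiently small $\eta>0$ and all sufficiently small $\ell$, exactly
\[
k=\tfrac12\big(n-|\tr D|/\mu\big)
\]
first-order transitions with $s\in I$ have latent heat above $\eta\mu^4$. As $\ell\to0$, their temperatures $T_j$ and latent heats $\Lambda_j$ satisfy
\[
g_\ell T_j\to\frac{(1-m_j)\mu^2}{n-1},\qquad \Lambda_j\to2\mu^4(1-m_j)\big[\max Q(m_j)-\min Q(m_j)\big].
\]
For the transition at the highest temperature, $m_1$ is given by (\ref{first}) and $\Lambda_1\to2\mu^4(1-m_1)t_1^2$.}

\st{Proof.} By Lemma 2, $r=2$ at the $k$ stated points and $r=1$ at all other $s_*>0$. When $r=1$, the proof of Theorem 1(b) places no restriction on $\eta$. Cover $I$ by finitely many of the windows of that theorem, including one centred at each of the $k$ points. Each of these $k$ windows contains exactly one large jump, and the others contain none. The limits follow by letting $\eta$ and $h$ tend to zero and using (\ref{temp}). \done

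Such operators exist whenever $k<n/2$ is prime to $n$. One may take $D=\mu(2\Pi-I)$, where $\Pi$ is the projection with entries
\[
\Pi_{jl}=\frac1n\sum_{\nu=0}^{k-1}e^{2\pi i\nu(j-l)/n}.
\]
For $k=1$ this is, up to sign, the only solution of (\ref{adm}) that commutes with all permutations of $M$. It gives a first-order transition for every $n\ge3$ and $d\ge2$. On three points, $a=1/3$, $m_1=7/27$ and $t_1^2=8/27$, so that
\[
g_\ell T_1\to\frac{10}{27}\,\mu^2,\qquad\Lambda_1\to\frac{320}{729}\,\mu^4 .
\]

The relation with the Potts model can now be stated exactly. Let $e^1,\dots,e^n$ be the unit vectors to the vertices of a regular simplex in $\mathbb R^{n-1}$, and put $\lambda_\alpha=\Phi\cdot e^\alpha$. Then (\ref{potts}) is the potential of \cite{ZW}, with the cubic term present and the coefficient of $|\Phi|^4$ equal to zero. Its quadratic coefficient is linear in $T$, as Landau theory assumes. By Theorem 1(a), the limiting free energy of the gauge theory is the minimum of this potential, up to explicit analytic terms. At the first transition $\Phi$ jumps from $0$ to a multiple of some $e^\alpha$.

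The symmetry that breaks is not that of the Potts model, since permuting eigenvalues does not change a matrix. For $d\ge3$ and fixed $m>m_1$, Theorem 1(c) gives long-range order on fine lattices. This breaks the group $U(1)^n/U(1)$ of conjugations by constant diagonal unitaries. The transition is of first order even for $n=3$, $d=2$, where that of the Potts model itself is continuous \cite{DST}.

The diagonal of $D$ is essential. For $\Delta=0$, the case written in \cite{Hu}, $n$ is even and $Q(m)=\{n\max(m,0)\}$. Theorem 1 then gives long-range order for $m>0$ and $d\ge3$, but every latent heat on a compact range of $s$ tends to zero with $\ell$.

Our results have three limits. The required smallness of $\mu\ell$ is not quantified. Further transitions whose latent heat vanishes as $\ell\to0$ are not excluded. Independent Maxwell fields on the $n$ copies of $V$ are not covered, because they do not decouple and (\ref{gd}) is then unavailable.

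\end{document}
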